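\documentclass[letterpaper,11pt,leqno]{article}
\usepackage[margin=1.15in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\swapnumbers
\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\sS}{\mathscr{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\tth}{\widetilde{h}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\pr}{pr}
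\DeclareMathOperator{\id}{id}

\title{A Short Proof of Additivity for\\ Equivariant Framed Little Disks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of Szczesny's theorem that equivariant framed little disk operads are additive for the Boardman--Vogt tensor. We show that a configuration arranged in a grid has only one preimage in the tensor, and we use grids inscribed in arbitrary configurations to construct an equivariant homotopy inverse to the comparison map. The argument needs no information about the topology of the tensor beyond the continuity of its structure maps. It works for the unit ball of any invariant norm, and so it also proves the Dunn--Brinkmeier theorem for little cubes.
\end{abstract}

\tableofcontents

\section{Introduction}

In this paper we give a new proof of Szczesny's extension \cite{Szc} of the additivity theorem of Dunn and Brinkmeier \cite{Dun,Bri}. The classical theorem says that the natural map
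\[
\cC_m\otimes\cC_n\longrightarrow \cC_{m+n}
\]
from the Boardman--Vogt tensor of two little cube operads is a weak equivalence. The extension replaces cubes by disks, which can carry both an orthogonal action of a finite group $G$ and a framing.

The tensor does not preserve weak equivalences. The statement for disks is therefore not a formal consequence of the one for cubes, nor of the additivity theorems for cofibrant operads \cite{FV} and for $\infty$-operads \cite[Theorem 5.1.2.2]{Lur}.

Write $\cD^\rho_V$ for the operad of little disks in a $G$-representation $V$, framed by a dilation representation $\rho$. Write $\sS^\rho(B)$ for the same construction with the unit disk $B_V$ replaced by another shape $B$. The definitions are recalled in Section~\ref{sec:disks}. We prove the following form of \cite[Theorem 1.1]{Szc}.

\begin{theorem}\label{thm:main}
Let $V$ and $W$ be orthogonal $G$-representations of finite or countably infinite dimension, with dilation representations $\rho:\cG\to\GL(V)$ and $\psi:\cH\to\GL(W)$. Each of the maps of $G$-operads
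\[
\cD^\rho_V\otimes\cD^\psi_W
\xrightarrow{\ \phi\ }
\sS^{\rho\times\psi}(B_V\times B_W)
\longleftarrow
\sS^{\rho\times\psi}(B_V\times B_W)\cap\cD^{\rho\times\psi}_{V\oplus W}
\longrightarrow
\cD^{\rho\times\psi}_{V\oplus W}
\]
is a $G\times\Sigma_n$-homotopy equivalence in every arity $n$. In particular, $\cD^\rho_V\otimes\cD^\psi_W\simeq\cD^{\rho\times\psi}_{V\oplus W}$.
\end{theorem}

The difficulty lies in the map $\phi$, and earlier proofs meet it with an embedding theorem. For cubes, the shortest such proof we know is due to Barata and Moerdijk \cite{BM}. They compare two expressions for one configuration by intersecting the cubes at their roots. This gives injectivity, and a properness argument then gives an embedding. Intersections of disks are not disks, so Szczesny instead isolates an \emph{additive core} inside the tensor. It takes chains of common divisors and a properness argument to show that the core embeds, and a second induction to deform the tensor into it. This is carried out for round disks, and the general case is then reduced to that one.

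Our proof involves no embedding theorem. Call an element of the tensor a \emph{grid} if it is obtained from a simple tensor $p\otimes q$ by deleting inputs. We use two facts.
\begin{enumerate}
\item A grid is the only point in its fiber of $\phi$. This is a purely algebraic induction.
\item Let $h$ shrink the cells of a configuration by an explicit small factor. Locally in the configuration $y$, a single grid fits between $h(y)$ and $y$. This is the pigeonhole principle.
\end{enumerate}
Thus when we shrink an element of the tensor, we can pass through a grid on the way, and at that point the element forgets how it was written. This produces a homotopy inverse to $\phi$. All framings and all dimensions are treated at once, and the paracompactness and properness hypotheses of \cite{Szc} are not needed.

Several ingredients come from the earlier proofs. Shrinking cells toward their centers goes back to Dunn. Induction on the operation at the root, followed by cancellation, is the method of \cite{BM}. From \cite{Szc} we take the zigzag in Theorem~\ref{thm:main}, the description of divisibility by containment of disks, and the observation that shrinking lifts to the tensor. The closest antecedent of our argument is \cite[Section 7.3]{Szc}, where suitably shrunken configurations are enclosed in a simple tensor and shown to lie in the core. What we add is the use of a grid lying \emph{inside} the given configuration, which makes (1) sufficient, and the gluing of local lifts in Section~\ref{sec:inverse}. We use none of the results of those papers.

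\subsection{Outline of the Paper}

Section~\ref{sec:conventions} fixes notation. Section~\ref{sec:tensor} recalls the tensor and defines grids. Section~\ref{sec:disks} defines the disk operads, and Section~\ref{sec:comparison} deals with the two inclusions in Theorem~\ref{thm:main}. Fact (1) is proved in Section~\ref{sec:rigidity}. In Section~\ref{sec:additivity} we construct the homotopy inverse, prove fact (2), and deduce the theorem.

\section{Conventions}\label{sec:conventions}

\subsection{General Conventions}

The group $G$ is finite, and spaces are compactly generated. Vector spaces are real and of at most countable dimension, and they are topologized as the colimit of their finite dimensional subspaces. Every norm is continuous for this topology. A \emph{normed $G$-representation} is a representation $V$ with a $G$-invariant norm, and $B_V$ denotes its open unit ball.

A \emph{$G$-operad} is an operad in $G$-spaces. We call a map of $G$-operads an \emph{equivalence} if it is a $G\times\Sigma_n$-homotopy equivalence in each arity $n$. Such a map induces homotopy equivalences on the fixed points of all subgroups of $G\times\Sigma_n$, so it is a weak equivalence in each of the usual senses.

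\subsection{Operads Indexed on Finite Sets}

Given a map of finite sets $\beta:K\to L$ and operations $a\in P(L)$ and $x^\ell\in P(\beta^{-1}\ell)$ of an operad $P$, we write $a\circ_\beta(x^\ell)_{\ell\in L}\in P(K)$ for their composite. The monoid $P(1)^n$ acts on the right of $P(n)$ by $x\cdot e=x\circ(e_1,\dots,e_n)$. For $u\in P(1)$ we abbreviate $x\cdot(u,\dots,u)$ to $x\cdot u$.

The operad $P$ is \emph{reduced} if $P(\emptyset)$ is a single point $*$. In that case an injection $\alpha:K\to M$ gives a restriction map $\alpha^*:P(M)\to P(K)$, which inserts $*$ at the inputs outside the image of $\alpha$. If $\alpha$ is an inclusion we write $x|_K$ for $\alpha^*x$. For $\theta:M\to L$, associativity gives
\begin{equation}\label{eq:restrict}
\alpha^*\bigl(a\circ_\theta(y^\ell)_{\ell}\bigr)=a\circ_{\theta\alpha}(\alpha_\ell^*\,y^\ell)_{\ell},
\end{equation}
where $\alpha_\ell:(\theta\alpha)^{-1}\ell\to\theta^{-1}\ell$ is the restriction of $\alpha$.

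\section{The Boardman--Vogt Tensor and Grids}\label{sec:tensor}

\subsection{The Tensor of Operads}

Let $P$ and $Q$ be reduced $G$-operads. Their tensor $T=P\otimes Q$ \cite{BV} is the universal $G$-operad with maps from $P$ and $Q$, omitted from the notation, that satisfy the \emph{interchange relation}
\begin{equation}\label{eq:interchange}
p\circ_{\pr_I}(q)_{i\in I}=q\circ_{\pr_J}(p)_{j\in J}\quad\text{in }T(I\times J)
\end{equation}
for all $p\in P(I)$ and $q\in Q(J)$. We denote this common value by $p\otimes q$. We need three standard properties.
\begin{itemize}
\item[(T1)] Every element of $T$ is built from the unit by finitely many steps of the form $(x^\ell)_{\ell}\mapsto a\circ_\beta(x^\ell)_{\ell}$, with $a$ an operation of $P$ or of $Q$, possibly nullary. Indeed, the elements built in this way form a $G$-suboperad that receives $P$ and $Q$. By the universal property its inclusion into $T$ has a section, so it is all of $T$.
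\item[(T2)] The operad $T$ is reduced. Relation \eqref{eq:interchange} with $I=J=\emptyset$ identifies the nullary operations of $P$ and $Q$, and induction using (T1) shows that there are no others.
\item[(T3)] The continuous $G$-map $P(1)\times Q(1)\to T(1)$, $(u,w)\mapsto u\otimes w$, is a homomorphism of monoids. This is \eqref{eq:interchange} for unary operations.
\end{itemize}

\subsection{Grids}

\begin{definition}
A \emph{grid} is an element of $T(K)$ of the form $\alpha^*(p\otimes q)$, where $p\in P(I)$, $q\in Q(J)$, and $\alpha=(\alpha_1,\alpha_2):K\to I\times J$ is injective.
\end{definition}

For subsets $I'\subseteq I$ and $J'\subseteq J$ we have $(p\otimes q)|_{I'\times J'}=p|_{I'}\otimes q|_{J'}$. Every grid therefore has a presentation in which $\alpha_1$ and $\alpha_2$ are surjective.

\begin{lemma}\label{lem:split}
Let $\gamma=\alpha^*(p\otimes q)$ be a grid. If $p=a\circ_\delta(p^\ell)_\ell$ in $P$, then $\gamma=a\circ_{\delta\alpha_1}(\gamma^\ell)_\ell$ for some grids $\gamma^\ell$. The same holds with $q$, $Q$, $\alpha_2$ in place of $p$, $P$, $\alpha_1$.
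\end{lemma}

\begin{proof}
The left side of \eqref{eq:interchange} and associativity give $p\otimes q=a\circ_{\delta\pr_I}(p^\ell\otimes q)_\ell$. By \eqref{eq:restrict} we may take $\gamma^\ell=\alpha_\ell^*(p^\ell\otimes q)$. For a decomposition of $q$, use the right side of \eqref{eq:interchange}.
\end{proof}

\section{Equivariant Framed Little Disks}\label{sec:disks}

We use only two properties of dilation representations, so we take them as a definition.

\begin{definition}
A \emph{framing} of a normed $G$-representation $V$ is a topological $G$-group $\cG$ with a continuous linear action $\rho:\cG\to\GL(V)$, equivariant for the conjugation action of $G$ on $\GL(V)$, such that:
\begin{itemize}
\item[(F1)] the operator norm $\norm{\rho(g)}$ is finite and depends continuously on $g\in\cG$;
\item[(F2)] there is a continuous map $s_\rho$ from $(0,1]$ to the $G$-fixed points of $\cG$ with $s_\rho(1)=1$ and $\rho(s_\rho(t))=t\id_V$.
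\end{itemize}
\end{definition}

\begin{example}\label{ex:dilation}
Every dilation representation in the sense of \cite[Section 4]{Szc} is a framing for the Euclidean norm. There $V$ has a finite orthogonal decomposition into subrepresentations $V_j$, and $\Lambda$ is the group of maps acting by a positive scalar on each $V_j$. Each $\rho(g)$ is the product of an orthogonal map and an element of $\Lambda$. Choosing a unit vector $v_j$ in each nonzero $V_j$, we get $\norm{\rho(g)}=\max_j\norm{\rho(g)v_j}$, which gives (F1). It is a standing convention of \cite{Szc} that $\rho$ has a section $\Lambda\to\cG$ which is a homomorphism of topological $G$-groups. Since $G$ acts trivially on $\Lambda$, restricting this section to the scalars gives (F2).
\end{example}

Given a framing, the topological $G$-group $A=\cG\ltimes_\rho V$ acts on $V$ by $(g,c)(v)=c+\rho(g)v$. We write $[t]=(s_\rho(t),0)\in A$. This element is fixed by $G$ and acts as multiplication by $t$.

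\begin{definition}
Let $B$ be the open unit ball of $V$. The reduced $G$-operad $\sS^\rho(B)$ has as $K$-ary operations the space of tuples $z=(z_k)\in A^K$ whose \emph{cells} $z_k(B)$ are pairwise disjoint subsets of $B$. Composition is multiplication in $A$:
\[
\bigl(a\circ_\beta(x^\ell)_\ell\bigr)_k=a_{\beta(k)}\,x^{\beta(k)}_k .
\]
When the norm is Euclidean we write $\cD^\rho_V$ for $\sS^\rho(B)$.
\end{definition}

In \cite{Szc} the conditions on the cells are imposed on all $G$-translates of $z$. This gives the same operad, because $B$ is $G$-invariant.

For $n$-ary operations $y$ and $z$, write $y\le z$ if $y_k(B)\subseteq z_k(B)$ for all $k$. In that case each entry of the tuple $z^{-1}y=(z_k^{-1}y_k)_k$ is a unary operation, and $y=z\cdot(z^{-1}y)$.

We measure the thickness of the cells of an operation $z=((g_k,c_k))_k$ by
\[
r(z)=1\big/\max\bigl\{1,\norm{\rho(g_1^{-1})},\dots,\norm{\rho(g_n^{-1})}\bigr\}\in(0,1].
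\]
The function $r$ is continuous by (F1), and it is $G\times\Sigma_n$-invariant because $G$ acts by isometries. For $t>0$ we have
\begin{equation}\label{eq:balls}
z_k(tB)\subseteq z_k(0)+tB
\qquad\text{and}\qquad
z_k(0)+r(z)B\subseteq z_k(B).
\end{equation}
The first inclusion holds because $\rho(g_k)v=\frac12\bigl(z_k(v)-z_k(-v)\bigr)$ lies in $B$ whenever $v$ does. The second holds because $\rho(g_k^{-1})$ carries $r(z)B$ into $B$.

\section{Comparison of Shapes}\label{sec:comparison}

\begin{lemma}\label{lem:shapes}
Let $B$ and $B'$ be the open unit balls of two $G$-invariant norms on $V$, with $\lambda B\subseteq B'$ and $\lambda B'\subseteq B$ for some $0<\lambda<1$. If $\rho$ is a framing for both norms, then both inclusions
\[
\sS^\rho(B)\longleftarrow\sS^\rho(B)\cap\sS^\rho(B')\longrightarrow\sS^\rho(B')
\]
are equivalences. The intersection is taken in $A^n$ in arity $n$.
\end{lemma}

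\begin{proof}
For $\lambda\le t\le1$ put $H_t(z)=([t]\,z_k\,[t])_k$. This is an equivariant homotopy with $H_1=\id$. It preserves both operads, and hence their intersection, because $[t]$ is a unary operation of each. For $z$ in $\sS^\rho(B)$ we have
\[
H_\lambda(z)_k(B')\subseteq\lambda z_k(B)\subseteq\lambda B\subseteq B',
\]
and the sets $\lambda z_k(B)$ are pairwise disjoint. So $H_\lambda$ maps $\sS^\rho(B)$ into the intersection, and is a homotopy inverse to the left inclusion. The right inclusion is symmetric.
\end{proof}

\section{Rigidity of Grids}\label{sec:rigidity}

From now on $\rho$ and $\psi$ are framings of normed $G$-representations $V$ and $W$. We give $V\oplus W$ the norm $\norm{(v,w)}=\max\{\norm v,\norm w\}$, whose unit ball is $B=B_V\times B_W$. Then $\rho\times\psi$ is a framing, with $s_{\rho\times\psi}=(s_\rho,s_\psi)$. Put
\[
P=\sS^\rho(B_V),\qquad Q=\sS^\psi(B_W),\qquad R=\sS^{\rho\times\psi}(B),\qquad T=P\otimes Q.
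\]
The maps $P\to R$, $p\mapsto((p_i,1))_i$, and $Q\to R$, $q\mapsto((1,q_j))_j$, interchange. They induce the map $\phi:T\to R$, which is given on grids by
\begin{equation}\label{eq:cells}
\phi\bigl(\alpha^*(p\otimes q)\bigr)_k=(p_{\alpha_1(k)},q_{\alpha_2(k)}).
\end{equation}
Since $R(1)=P(1)\times Q(1)$, property (T3) gives a continuous right action of $R(1)^n$ on $T(n)$, and $\phi(x\cdot e)=\phi(x)\cdot e$.

\begin{lemma}\label{lem:rigid}
Let $x,\gamma\in T(K)$. If $\gamma$ is a grid and $\phi(x)=\phi(\gamma)$, then $x=\gamma$.
\end{lemma}

\begin{proof}
We induct on the number of steps used to build $x$ in (T1). Write $\gamma=\alpha^*(p\otimes q)$, with $p\in P(I)$, $q\in Q(J)$, and $\alpha_1$, $\alpha_2$ surjective. If $x$ is the unit, then $K$, $I$ and $J$ are singletons. By \eqref{eq:cells} both $p$ and $q$ are units, and so is $\gamma$.

Otherwise $x=a\circ_\beta(x^\ell)_{\ell\in L}$, where the lemma holds for each $x^\ell$. By symmetry we may suppose that $a\in P(L)$. The hypothesis then reads
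\[
(p_{\alpha_1(k)},q_{\alpha_2(k)})=(a_{\beta(k)},1)\,\phi(x^{\beta(k)})_k\qquad(k\in K),
\]
so $p_{\alpha_1(k)}(B_V)\subseteq a_{\beta(k)}(B_V)$. The map $\alpha_1$ is surjective and the cells of $a$ are disjoint. Hence each cell $p_i(B_V)$ lies in exactly one cell $a_{\delta(i)}(B_V)$, and the resulting map $\delta:I\to L$ satisfies $\beta=\delta\alpha_1$. It follows that the tuples
\[
p^\ell=(a_\ell^{-1}p_i)_{i\in\delta^{-1}\ell}
\]
are operations of $P$, and that $p=a\circ_\delta(p^\ell)_\ell$.

By Lemma~\ref{lem:split}, $\gamma=a\circ_\beta(\gamma^\ell)_\ell$ for some grids $\gamma^\ell$. Canceling the group element $(a_{\beta(k)},1)$ from the equation $\phi(x)_k=\phi(\gamma)_k$ for each $k$ shows that $\phi(x^\ell)=\phi(\gamma^\ell)$ for all $\ell$. By induction $x^\ell=\gamma^\ell$, and therefore $x=\gamma$.
\end{proof}

\section{Additivity}\label{sec:additivity}

\begin{theorem}\label{thm:phi}
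For any framings $\rho$ and $\psi$ of normed $G$-representations $V$ and $W$, the map
\[
\phi:\sS^\rho(B_V)\otimes\sS^\psi(B_W)\longrightarrow\sS^{\rho\times\psi}(B_V\times B_W)
\]
is an equivalence.
\end{theorem}

\subsection{The Homotopy Inverse}\label{sec:inverse}

In arity zero both sides are points, by (T2). Fix $n\ge1$, and for $y\in R(n)$ and $x\in T(n)$ define
\[
\epsilon(y)=\tfrac12\,4^{-n^2}r(y),\qquad
h(y)=y\cdot[\epsilon(y)],\qquad
\tth(x)=x\cdot[\epsilon(\phi x)].
\]
The maps $h$ and $\tth$ are continuous and $G\times\Sigma_n$-equivariant, and $\phi\tth=h\phi$. Both are equivariantly homotopic to the identity: replace $\epsilon$ by $1-\tau+\tau\epsilon$ for $0\le\tau\le1$. The geometric input is the following lemma, which is proved in Section~\ref{sec:inscribe}.

\begin{lemma}\label{lem:sandwich}
For each $z\in R(n)$ there are an open neighborhood $U$ of $z$ and a grid $\gamma\in T(n)$ such that
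\[
h(y)\le\phi(\gamma)\le y\qquad\text{for all }y\in U.
\]
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:phi}]
Given $U$ and $\gamma$ as in the lemma, define a continuous map
\[
\sigma_U:U\to T(n),\qquad \sigma_U(y)=\gamma\cdot\bigl(\phi(\gamma)^{-1}h(y)\bigr).
\]
It satisfies $\phi\sigma_U(y)=h(y)$. Suppose that $x\in T(n)$ lies over a point $y\in U$. The tuples $e=y^{-1}\phi(\gamma)$ and $f=\phi(\gamma)^{-1}h(y)$ belong to $R(1)^n$, and every entry of $ef$ is $[\epsilon(y)]$. Since $\phi(x\cdot e)=\phi(\gamma)$, Lemma~\ref{lem:rigid} gives $x\cdot e=\gamma$. Thus
\[
\tth(x)=(x\cdot e)\cdot f=\gamma\cdot f=\sigma_U(y).
\]

The sets $U$ cover $R(n)$. We have therefore shown that $h$ takes values in the image of $\phi$, and that $\tth$ is constant on every fiber of $\phi$. So there is a well-defined function
\[
\sigma:R(n)\to T(n),\qquad \sigma(y)=\tth(x)\quad\text{for any $x$ with }\phi(x)=h(y).
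\]
It is equivariant because $\phi$, $h$ and $\tth$ are. It is continuous because it equals $\tth\sigma_U$ on each $U$. Finally, $\phi\tth=h\phi$ gives
\[
\phi\sigma=h\circ h\qquad\text{and}\qquad\sigma\phi=\tth\circ\tth,
\]
and both composites are equivariantly homotopic to the identity.
\end{proof}

\subsection{Inscribing a Grid}\label{sec:inscribe}

\begin{proof}[Proof of Lemma~\ref{lem:sandwich}]
Write $z_k(0)=(v_k,w_k)$ for the centers of the cells. The $n^2$ intervals
\[
[t/2,\,2t),\qquad t=4^{-m}r(z),\quad 1\le m\le n^2,
\]
are pairwise disjoint, while there are at most $n(n-1)$ distances $\norm{v_k-v_l}$ and $\norm{w_k-w_l}$ with $k<l$. Fix a $t$ whose interval contains none of these distances. Note that $2\epsilon(z)\le t\le r(z)/4$.

Let $I$ be a maximal subset of $\{v_1,\dots,v_n\}$ whose points are at mutual distance at least $2t$. Each $v_k$ is at distance less than $2t$ from some point of $I$, and by the choice of $t$ this distance is less than $t/2$. Choose $J\subseteq\{w_1,\dots,w_n\}$ in the same way. We obtain points $\alpha(k)\in I\times J\subseteq V\oplus W$ with $\norm{z_k(0)-\alpha(k)}<t/2$. Put
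\[
U=\Bigl\{y\in R(n)\ \Big|\ \norm{y_k(0)-\alpha(k)}<\min\{t-\epsilon(y),\ r(y)-t\}\text{ for all }k\Bigr\}.
\]
This set is open, and it contains $z$ because $t-\epsilon(z)\ge t/2$ and $r(z)-t\ge3t$. For $y\in U$, the triangle inequality and \eqref{eq:balls} give
\begin{equation}\label{eq:sandwich}
h(y)_k(B)\subseteq y_k(0)+\epsilon(y)B\subseteq\alpha(k)+tB\subseteq y_k(0)+r(y)B\subseteq y_k(B).
\end{equation}
Taking $y=z$, we see that $\alpha$ is injective, since the cells of $z$ are disjoint.

The balls $v+tB_V$ for $v\in I$ are pairwise disjoint. They lie in $B_V$, because $(v_k,w_k)+tB\subseteq B$ for every $k$ by \eqref{eq:balls}. The same holds for $J$, so we have operations
\[
p=\bigl((s_\rho(t),v)\bigr)_{v\in I}\in P(I),\qquad q=\bigl((s_\psi(t),w)\bigr)_{w\in J}\in Q(J).
\]
Let $\gamma=\alpha^*(p\otimes q)$. By \eqref{eq:cells} the $k$th cell of $\phi(\gamma)$ is $\alpha(k)+tB$, so \eqref{eq:sandwich} says that $h(y)\le\phi(\gamma)\le y$.
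\end{proof}

\subsection{The Main Theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Example~\ref{ex:dilation}, $\rho$ and $\psi$ are framings for the Euclidean norms, so $\phi$ is an equivalence by Theorem~\ref{thm:phi}. The Euclidean unit ball $B'$ of $V\oplus W$ satisfies $B'\subseteq B_V\times B_W\subseteq2B'$. For either of the two norms on $V\oplus W$, the operator norm of $\rho(g)\times\psi(g')$ is $\max\{\norm{\rho(g)},\norm{\psi(g')}\}$, so $\rho\times\psi$ is a framing for both. Lemma~\ref{lem:shapes} with $\lambda=1/2$ shows that the two inclusions are equivalences.
\end{proof}

\begin{remark}
For $\cG=\cH=\RR_{>0}$ the factors are the usual little disk operads $\cD_V$ and $\cD_W$, while a cell of $\cD^{\rho\times\psi}_{V\oplus W}$ has one scale factor for $V$ and another for $W$. Decreasing the larger factor linearly to the smaller is an equivariant deformation retraction onto $\cD_{V\oplus W}$, as in \cite[Section 5]{Szc}. Hence $\cD_V\otimes\cD_W\simeq\cD_{V\oplus W}$.
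\end{remark}

\begin{remark}
Take $G$ trivial, give $\RR^m$ and $\RR^n$ the supremum norm, and frame them by the positive diagonal matrices. Theorem~\ref{thm:phi} is then the Dunn--Brinkmeier theorem that $\cC_m\otimes\cC_n\to\cC_{m+n}$ is an equivalence. We do not recover the finer fact, proved in \cite{BM}, that this map is an embedding. Larger groups give operads of skew cubes, whose additivity was conjectured by Dwyer, Hess and Knudsen \cite[Conjecture 4.18]{DHK}. Theorem~\ref{thm:phi} gives this additivity for the tensor of topological operads whenever (F2) holds, for example for subgroups of $\GL(\RR^m)$ and $\GL(\RR^n)$ that contain the positive scalars. We make no claim about the simplicial or the derived tensor.
\end{remark}

\end{document}
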